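\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\evol}{\mathrm{evol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RT}{\mathrm{R}}
\newcommand{\Der}{\delta^r}
\newcommand{\pint}{\mathop{\textstyle\prod}\nolimits}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{propA}{Proposition A}
\newtheorem*{lemB}{Lemma B}
\renewcommand{\labelenumi}{\textup{\arabic{enumi})}}

\begin{document}
\title{Weak Regularity of Lie Groups\\ without Asymptotic Estimates}
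\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanusch proved that a weakly $C^\infty$-regular Lie group is weakly $C^k$-regular for all $k$ if its Lie algebra is asymptotic estimate and sequentially complete. We show that neither assumption is needed for $k\neq 0$, and that for $k=0$ the conclusion holds if and only if the Lie algebra is integral complete. In fact, a continuous curve in the Lie algebra of a weakly $C^\infty$-regular Lie group has a product integral exactly if it has a primitive. In an arbitrary Lie group, the mere existence of product integrals of smooth curves implies their existence for all H\"older continuous curves. Continuity of the evolution map is never assumed. Finally, we construct a $C^0$-semiregular Lie group whose Lie algebra is not Mackey complete, so that semiregularity is strictly weaker than weak regularity.
\end{abstract}

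\tableofcontents

\section{Introduction}
Suppose that each smooth curve in the Lie algebra of an infinite-dimensional Lie group has a product integral. In this paper, we ask which continuous curves then have one. The answer turns out to require no estimates on the Lie bracket.

Let $G$ be a Lie group in the sense of Milnor and Gl\"ockner \cite{MIL,HG}, with identity $e$, right translations $\RT_g$, and Lie algebra $\mg$. No completeness of $\mg$ is presupposed. We call $\phi\in C^0([a,b],\mg)$ \emph{integrable} if there is some $\mu\in C^1([a,b],G)$ with
\[
 \Der(\mu):=\dd_\mu\RT_{\mu^{-1}}(\dot\mu)=\phi\qquad\text{and}\qquad \mu(a)=e .
\]
Such a $\mu$ is unique, and $\pint_a^b\phi:=\mu(b)$ is the \emph{product integral} of $\phi$. Let $k\in\NN\cup\{\lip,\infty\}$, where $0\in\NN$ and $C^\lip$ stands for the Lipschitz curves. Following \cite{HGGG,LAX}, the group $G$ is
\begin{itemize}
\item \emph{$C^k$-semiregular} if each $\phi\in C^k([0,1],\mg)$ is integrable;
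\item \emph{weakly $C^k$-regular} if, in addition, all directional derivatives of the evolution map $\evol_k\colon C^k([0,1],\mg)\ni\phi\mapsto\pint_0^1\phi\in G$ exist;
\item \emph{$C^k$-regular} if $\evol_k$ is even smooth.
\end{itemize}
A \emph{primitive} of $\phi$ is a curve $X\in C^1([a,b],\mg)$ with $\dot X=\phi$. The space $\mg$ is \emph{Mackey complete} if each smooth curve has a primitive (cf.\ Theorem 2.14 in \cite{COS}), and \emph{integral complete} if each continuous curve has one. Sequential completeness implies both. Moreover, $\mg$ is \emph{asymptotic estimate} if each continuous seminorm $p$ is dominated by a continuous seminorm $q$ with
\[
 p([X_1,[X_2,\dots,[X_n,Y]\dots]])\leq q(X_1)\cdots q(X_n)\cdot q(Y)\qquad\forall\: n\geq1,\ X_1,\dots,X_n,Y\in\mg .
\]
The earlier results on lowering $k$ that are closest to ours are the following:
\begin{itemize}
\item In \cite{RGM}, Hanusch constructs product integrals under the assumption that $\evol_0$ is continuous on its domain, together with completeness and approximation conditions on $G$. In \cite{AEH}, he deduces that a $C^\infty$-regular group with asymptotic estimate Lie algebra is $C^k$-regular for $k\geq 1$.
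\item The main theorem of \cite{LAX} dispenses with continuity. It says that a weakly $C^\infty$-regular group is weakly $C^k$-regular for all $k\in\NN\cup\{\lip,\infty\}$, provided that $\mg$ is asymptotic estimate and sequentially complete.
\end{itemize}
In \cite{LAX}, the asymptotic estimates make the Picard series for the Lax equation $\dot\alpha=[\phi,\alpha]$ converge. They are restrictive, as they already fail for the vector fields on the circle. We remove them.

\begin{theorem}\label{thmI}
Let $G$ be any $C^\infty$-semiregular Lie group. Then $\phi\in C^0([a,b],\mg)$ is integrable if it is H\"older continuous, or if it has a primitive. In particular, $G$ is $C^k$-semiregular for each $k\in\NN_{\geq1}\cup\{\lip,\infty\}$, and also for $k=0$ if $\mg$ is integral complete.
\end{theorem}

For weakly regular groups, we obtain the exact domain of the product integral.

\begin{theorem}\label{thmII}
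Let $G$ be any weakly $C^\infty$-regular Lie group.
\begin{enumerate}
\item A curve $\phi\in C^0([a,b],\mg)$ is integrable if and only if it has a primitive.
\item $G$ is weakly $C^k$-regular for each $k\in\NN_{\geq1}\cup\{\lip,\infty\}$.
\item $G$ is weakly $C^0$-regular if and only if it is $C^0$-semiregular, and this is the case if and only if $\mg$ is integral complete.
\end{enumerate}
\end{theorem}

Integral completeness is not automatic, even for additive groups of Mackey complete spaces (cf.\ Theorem C in \cite{HGGG}). Nor does $C^\infty$-semiregularity follow from completeness of $\mg$, as Han and Saluta have shown \cite{HS}. By \cite{MDM}, the hypotheses of the two theorems differ precisely by Mackey completeness of $\mg$. One might hope that this follows from semiregularity, so that Theorem \ref{thmII} would hold for all $C^\infty$-semiregular groups. Our last result shows that it does not.

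\begin{theorem}\label{thmIII}
There is an abelian Lie group $G$ that is $C^0$-semiregular with continuous evolution map $\evol_0$, but whose Lie algebra is not Mackey complete. Thus $G$ is not weakly $C^k$-regular for any $k$, and some integrable smooth curve has no primitive.
\end{theorem}

The proof of Theorem \ref{thmI} has three steps.
\begin{itemize}
\item Suppose that approximate product integrals are given on the dyadic intervals $I$. We correct all their defects at once by the product integral of one auxiliary curve, which is supported in the gaps of a Cantor-type set. This curve is smooth if the defects decay faster than each power of $|I|$.
\item For H\"older continuous $\phi$, we obtain approximations of this quality by summing the formal iterated integral expansion of the product integral asymptotically. Borel's cutoff method is not available, because uncountably many seminorms have to be controlled. Instead, we replace the coefficients of the expansion by finite differences of short products of exponentials, which semiregularity keeps under control.
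\item Once H\"older curves are integrable, the first step also works for defects of any order $\theta>1$. This settles the curves with a primitive.
\end{itemize}
Several ideas are borrowed. The gluing of rapidly decreasing bumps is a variant of the special curve lemma in \cite{COS}, and was applied to semiregular groups in \cite{RGM,MDM}. The expansion in Sect.~\ref{secexp} is the Chen--Fliess series \cite{CHEN,FL}. The correction of almost multiplicative maps is known as sewing in rough path theory \cite{LY,GUB}. A version for complete metric monoids is due to Feyel, de La Pradelle and Mokobodzki \cite{FPM}, and rests on Lipschitz estimates that we do not have here.

Sect.~\ref{secprel} contains the notation and some local estimates, and Sect.~\ref{secres} draws first consequences from semiregularity. The correction procedure is the subject of Sect.~\ref{secalm}. Theorems \ref{thmI} and \ref{thmII} are proven in Sect.~\ref{secmain}, and Theorem \ref{thmIII} in Sect.~\ref{secex}.

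\section{Preliminaries}\label{secprel}

\subsection{Conventions}
Locally convex spaces are real and Hausdorff, and smoothness refers to Bastiani's calculus \cite{HG}. Riemann integrals are taken in the completion. The letters $p,q$ denote continuous seminorms on $\mg$, and $W$ denotes an open identity neighbourhood in $G$. A curve $\phi\colon[a,b]\to\mg$ is \emph{$\beta$-H\"older}, for $0<\beta\leq1$, if for each $p$ there is a constant $C$ with $p(\phi(t)-\phi(s))\leq C|t-s|^\beta$. It is \emph{H\"older continuous} if it is $\beta$-H\"older for some $\beta$.

We fix a chart $\Xi\colon G\supseteq\U\to\V\subseteq\mg$ with $\V$ convex, $\Xi(e)=0$, and $\dd_e\Xi=\id_\mg$. For $x,y$ near $0$, let $x*y:=\Xi(\Xi^{-1}(x)\,\Xi^{-1}(y))$. We put
\[
 |g|_p:=p(\Xi(g))\quad\text{for } g\in\U,\qquad\qquad |g|_p:=\infty\quad\text{for } g\in G\setminus\U .
\]
We shall work with families $(x_\iota)$ in $\mg$ whose indices carry a size $h_\iota\geq0$, usually the length of an interval. For $\theta>0$, the notation $x_\iota=O(h_\iota^\theta)$ means:
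\begin{center}
for each $p$, there are $C,\delta>0$ such that $p(x_\iota)\leq C\, h_\iota^\theta$ for all $\iota$ with $h_\iota\leq\delta$.
\end{center}
We write $O(h_\iota^\infty)$ if this holds for every $\theta$. Both $C$ and $\delta$ may depend on $p$ and $\theta$, and $x_\iota$ need only be defined for small $h_\iota$. For families in $G$, the same notation is used with $|\cdot|_p$ in place of $p$. For families of sets, the estimate is required for all their elements. Convergence of a family always means uniform convergence as $h_\iota\to0$.

\subsection{The Evolution Map}
The following facts can be found in Sect.~2.4 of \cite{LAX}. If $\Der(\mu)=\phi$, then $\pint_s^t\phi=\mu(t)\mu(s)^{-1}$, hence
\[
 \pint_s^t\phi=\pint_u^t\phi\cdot\pint_s^u\phi\qquad\forall\: s\leq u\leq t.
\]
We also write $\pint_J\phi$ for an interval $J$ with endpoints $s,t$. Because of $\Der(\mu\circ\varrho)=\dot\varrho\cdot(\Der(\mu)\circ\varrho)$, it suffices to prove our theorems for $[a,b]=[0,1]$. If $G$ is $C^\infty$-semiregular, constant curves are integrable and give rise to smooth one-parameter groups $t\mapsto\exp(tX)$. The product integral extends multiplicatively to piecewise integrable curves, and in particular to step functions.

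The link between semiregularity and weak regularity is Theorem 2 in \cite{MDM} (restated as Proposition D in \cite{LAX}):

\begin{propA}
Let $G$ be $C^k$-semiregular, with $k\in\NN\cup\{\lip,\infty\}$. For $k\neq0$, it is weakly $C^k$-regular if and only if $\mg$ is Mackey complete. For $k=0$, it is weakly $C^0$-regular if and only if $\mg$ is integral complete.
\end{propA}

\subsection{Local Estimates}
Our estimates derive from an elementary fact, see Corollary 1 in \cite{RGM}.

\begin{lemB}
Let $M$ be a topological space, $K\subseteq M$ compact, $F$ locally convex, and $\Phi\colon M\times F^n\to\mg$ continuous and $n$-linear in the last $n$ arguments. For each $p$, there are a continuous seminorm $q$ on $F$ and a neighbourhood $N$ of $K$ with $p(\Phi(c,v_1,\dots,v_n))\leq q(v_1)\cdots q(v_n)$ on $N\times F^n$.
\end{lemB}

\begin{lemma}\label{local}
For each $p$ and each compact $K\subseteq G$, there are $q$ and $W\subseteq\U$ such that the following holds for all $g,g'\in W$ and $c\in KW$:
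\begin{enumerate}
\item $p(\Xi(gg')-\Xi(g'))\leq|g|_q$ and $p(\Xi(g'g)-\Xi(g'))\leq|g|_q$,
\item $|g^{-1}g'|_p\leq q(\Xi(g')-\Xi(g))$,
\item $|cgc^{-1}|_p\leq|g|_q$,
\item $p(\Xi(gg')-\Xi(g)-\Xi(g'))\leq|g|_q\cdot|g'|_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A smooth map $\Phi$ with $\Phi(\cdot,0)=0$ satisfies $\Phi(c,x)=\int_0^1\partial_2\Phi(c,\lambda x)(x)\,\dd\lambda$. By Lemma B, there is thus some $q$ with $p(\Phi(c,x))\leq q(x)$ for $x$ near $0$ and $c$ near a given compact set. To obtain 1)--3), apply this to the maps
\[
 x*c-c,\qquad c*x-c,\qquad \Xi(\Xi^{-1}(c)^{-1}\,\Xi^{-1}(c+x)),\qquad \Xi(c\,\Xi^{-1}(x)\,c^{-1}),
\]
with $c$ near $0\in\mg$ in the first three cases, and near $K$ in the last. The map $\Phi(x,y):=x*y-x-y$ vanishes if $x=0$ or $y=0$, so that
\[
 \textstyle\Phi(x,y)=\int_0^1\!\int_0^1\dd^2_{(\lambda x,\lambda' y)}\Phi((x,0),(0,y))\,\dd\lambda\,\dd\lambda'.
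\]
Lemma B now gives 4).
\end{proof}

For $0<\theta\leq\infty$, we obtain the following rules:
\begin{itemize}
\item[(R1)] For families in $G$, the property $O(h^\theta)$ passes to inverses and to products of two families. It also passes to conjugates by elements that lie in a fixed compact set or tend to $e$.
\item[(R2)] If $g,g'$ tend to $e$, then $g^{-1}g'=O(h^\theta)$ if and only if $\Xi(g')-\Xi(g)=O(h^\theta)$.
\item[(R3)] If $x,x',y,y'$ tend to $0$, and $x-x'$ and $y-y'$ are $O(h^\theta)$, then so is $x*y-x'*y'$.
\end{itemize}
Here (R1) and (R2) follow from Lemma \ref{local}. Rule (R3) follows by integrating the differential of $*$ along a segment and using Lemma B.

\section{Preliminary Results}\label{secres}
\emph{From here until the end of Sect.~\ref{secmain}, the group $G$ is $C^\infty$-semiregular.}

\subsection{An Integral Expansion for the Product Integral}\label{secexp}
Define smooth maps $D_k\colon\U\times\mg^k\to\mg$, multilinear in the last $k$ arguments, by $D_0:=\Xi$ and
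\[
 D_{k+1}(g;X_1,\dots,X_{k+1}):=\dd_g\big(D_k(\,\cdot\,;X_1,\dots,X_k)\big)(\dd_e\RT_g(X_{k+1})).
\]
For a compact interval $I$, let $\Sigma_k(I):=\{s\in I^k\mid s_1\geq\dots\geq s_k\}$. For piecewise continuous $\chi\colon I\to\mg$, set
\[
 S_k(\chi):=\int_{\Sigma_k(I)}D_k(e;\chi(s_1),\dots,\chi(s_k))\,\dd s\qquad\text{and}\qquad T_r(\chi):=\sum_{k=1}^rS_k(\chi).
\]
Thus $T_0=0$ and $T_1(\chi)=\int_I\chi(s)\,\dd s$. For step functions, these integrals are finite sums and lie in $\mg$. By Lemma B, we have
\begin{equation}\label{Sk}
 S_k(\chi)=O(|I|^k)\qquad\text{for curves $\chi$ with values in a fixed bounded set.}
\end{equation}

\begin{lemma}\label{expansion}
For each $p$ and $r\in\NN$, there are $q$ and $W\subseteq\U$ such that
\[
 \textstyle p\big(\Xi(\pint_a^b\chi)-T_r(\chi)\big)\leq\big(\int_a^bq(\chi(s))\,\dd s\big)^{r+1}
\]
holds for each piecewise integrable $\chi\colon[a,b]\to\mg$ with $\pint_a^t\chi\in W$ for all $t\in[a,b]$.
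\end{lemma}
\begin{proof}
If $\mu(t):=\pint_a^t\chi$ stays in $\U$, then
\[
 \textstyle D_k(\mu(t);X_1,\dots,X_k)=D_k(e;X_1,\dots,X_k)+\int_a^tD_{k+1}(\mu(s);X_1,\dots,X_k,\chi(s))\,\dd s .
\]
By induction, $\Xi(\mu(b))-T_r(\chi)$ is the integral of $D_{r+1}(\mu(s_{r+1});\chi(s_1),\dots,\chi(s_{r+1}))$ over $\Sigma_{r+1}([a,b])$. Apply Lemma B to $D_{r+1}$ and $K=\{e\}$.
\end{proof}

\begin{corollary}\label{Cone}
Let $\phi\in C^0([0,1],\mg)$. A map $\mu\colon[0,1]\to G$ is of class $C^1$ with $\Der(\mu)=\phi$ if and only if
\begin{equation}\label{diffq}
 (t-s)^{-1}\cdot\Xi(\mu(t)\mu(s)^{-1})-\phi(s)
\end{equation}
is defined for small $t-s>0$, and tends to $0$ as $t-s\to0$.
\end{corollary}
\begin{proof}
Necessity follows from Lemma \ref{expansion} with $r=1$, since $\mu$ and $\phi$ are uniformly continuous. Conversely, assume that \eqref{diffq} tends to $0$. Then $g:=\mu(t)\mu(s)^{-1}=O(t-s)$, so that $\Xi(g^{-1})=-\Xi(g)+O((t-s)^2)$ by Lemma \ref{local}.4). Hence, for fixed $t$, the curve $u\mapsto\Xi(\mu(u)\mu(t)^{-1})$ has derivative $\phi(t)$ at $u=t$. By the chain rule, $\mu$ is differentiable, and its derivative $\dd_e\RT_{\mu}(\phi)$ is continuous.
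\end{proof}

\begin{lemma}\label{chen}
Let $K\subseteq\mg$ be bounded and $r\geq1$. For step functions $\chi\colon[s,t]\to K$ and $s<u<t$, we have
\[
 T_r(\chi|_{[u,t]})*T_r(\chi|_{[s,u]})-T_r(\chi)=O((t-s)^{r+1}).
\]
\end{lemma}
\begin{proof}
Let $h:=t-s$, and consider the following polynomials in $\lambda$ of degree at most $r$:
\[
 x(\lambda):=T_r(\lambda\chi|_{[u,t]}),\qquad y(\lambda):=T_r(\lambda\chi|_{[s,u]}),\qquad w(\lambda):=T_r(\lambda\chi).
\]
Put $\gamma:=(x,y)$. By \eqref{Sk}, we have $\gamma(\lambda)=O(h)$ and $\gamma^{(k)}(\lambda)=O(h^k)$ for $k\geq1$, uniformly in $\lambda\in[0,1]$, $\chi$ and $u$. In particular, $\eta:=x*y-w$ is defined and smooth on $[0,1]$ if $h$ is small.

Fix $\chi$ and $u$ for the moment. The curve $v\mapsto\pint_s^v\lambda\chi$ is composed of finitely many one-parameter groups, so it tends to $e$ uniformly as $\lambda\to0$. By Lemma \ref{expansion}, we have $w(\lambda)=\Xi(\pint_s^t\lambda\chi)+O(\lambda^{r+1})$, and likewise for $x$ and $y$. Multiplicativity of the product integral and (R3) give $\eta(\lambda)=O(\lambda^{r+1})$. Thus $\eta^{(k)}(0)=0$ for $k\leq r$.

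By the chain rule, $\eta^{(r+1)}(\lambda)$ is a sum of terms
\[
 \dd^i_{\gamma(\lambda)}\mathsf{m}\big(\gamma^{(k_1)}(\lambda),\dots,\gamma^{(k_i)}(\lambda)\big)\qquad\text{with}\quad k_1,\dots,k_i\geq 1,\quad k_1+\dots+k_i=r+1,
\]
where $\mathsf{m}(x,y):=x*y$, and the number of terms depends only on $r$. Lemma B shows that $\eta^{(r+1)}(\lambda)=O(h^{r+1})$, uniformly in $\lambda$, $\chi$ and $u$. Taylor's formula yields $\eta(1)=O(h^{r+1})$.
\end{proof}

\subsection{Gluing of Curves}
In the rest of this section, $\mathsf{E}\colon\V\to G$ stands for either of the maps $\Xi^{-1}$ and $\exp|_\V$.

\begin{lemma}\label{glue}
Let $(J_n)_{n\in\NN}$ be pairwise disjoint open subintervals of a compact interval $L$, with lengths $h_n>0$. Let $x_n\in\V$ satisfy $x_n=O(h_n^\sigma)$, where $1<\sigma\leq\infty$. Then there is a H\"older continuous curve $\psi\colon L\to\mg$ that vanishes outside $\bigcup_nJ_n$, such that
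\[
 \pint_{J_n}\psi=\mathsf{E}(x_n)\qquad\text{and}\qquad\psi(J_n)=O(h_n^{\sigma-1}).
\]
If $\sigma=\infty$, then $\psi$ is smooth.
\end{lemma}
\begin{proof}
Fix a smooth $\varrho\colon\RR\to[0,1]$ with $\varrho(t)=0$ for $t\leq\frac13$, and $\varrho(t)=1$ for $t\geq\frac23$. The map
\[
 \Omega\colon\RR\times\V\to\mg,\qquad \Omega(\cdot,x):=\Der\big(t\mapsto\mathsf{E}(\varrho(t)x)\big)
\]
is smooth in both cases; for $\mathsf{E}=\exp$, it is just $\dot\varrho(t)x$. It vanishes if $x=0$ or $t\notin[\frac13,\frac23]$. With $t_n:=\inf J_n$, set
\[
 \psi_n(t):=h_n^{-1}\,\Omega\big((t-t_n)/h_n,\,x_n\big)\qquad\text{and}\qquad\textstyle\psi:=\sum_n\psi_n .
\]
Then $\psi_n$ is supported in $J_n$, and $\pint_{J_n}\psi=\mathsf{E}(x_n)$. We apply the first argument in the proof of Lemma \ref{local} to $\partial_t^k\Omega$. For each $p$, each $k\in\NN$, and each finite $1<\tau\leq\sigma$, it provides some $C$ with
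\begin{equation}\label{bump}
 \textstyle\sup_t p\big(\psi_n^{(k)}(t)\big)\leq C\,h_n^{\tau-1-k}\qquad\forall\: n\in\NN .
\end{equation}
(As $h_n\to0$, the finitely many exceptional indices can be absorbed into $C$.) The case $k=0$ is the claimed bound for $\psi(J_n)$.

Let $\beta:=\min(\sigma-1,1)$ and $\tau:=1+\beta$. Using \eqref{bump} with $k=0$ if $|t-s|\geq h_n$, and with $k=1$ otherwise, we get $p(\psi_n(t)-\psi_n(s))\leq2C|t-s|^\beta$. At most two summands contribute to $\psi(t)-\psi(s)$, so $\psi$ is $\beta$-H\"older.

Let $\sigma=\infty$. Since the supports are disjoint, \eqref{bump} shows that each series $\sum_n\psi_n^{(k)}$ converges uniformly on $\RR$, and its sum has values in $\mg$. Hence $\psi$ is smooth.
\end{proof}

\subsection{Products with Rapidly Decreasing Factors}
Let subsets $A_j\subseteq G$ ($j\in\NN$) be given. A \emph{product of level $n$} is a finite product, in any order, that is formed by choosing at most $j$ factors from $A_j$ for each $j\geq n$.

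\begin{lemma}\label{products}
Assume that $A_j=O(2^{-\alpha j})$ for some $\alpha>0$.
\begin{enumerate}
\item For each $W$, there is some $n$ such that all products of level $n$ lie in $W$.
\item The products of level $n$ with at most two factors chosen from each $A_j$ are $O(2^{-\alpha n})$.
\item If $g_j\in A_j$ for all $j$, then $\lim_{j\to\infty}g_j\cdots g_{n+1}g_n$ exists. This limit tends to $e$ as $n\to\infty$, uniformly in the choice of $(g_j)$.
\end{enumerate}
The assumption holds with $\alpha=1$ for $A_j:=\{\exp(tX)\mid 0\leq t\leq2^{-j},\ X\in K\}$ if $K\subseteq\mg$ is bounded.
\end{lemma}
\begin{proof}
Apply Lemma \ref{glue} to consecutive intervals $J_0,J_1,\dots$, and integrate the resulting smooth curve. Since its product integral is continuous in the upper limit, we obtain for $x_i\in\V$:
\begin{equation}\label{conv}
 \textstyle\sum_ih_i<\infty,\quad x_i=O(h_i^\infty)\qquad\Longrightarrow\qquad \lim_{i\to\infty}\mathsf{E}(x_i)\cdots\mathsf{E}(x_0)\ \text{ exists}.
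\end{equation}

1) If this fails for $W$, there are products $w_1,w_2,\ldots\notin W$ with factors in $\U$, such that the level of $w_{l+1}$ exceeds all indices $j$ used in $w_l$. List the factors of $w_1$ from right to left, then those of $w_2$, and so on. Assign the size $h_i:=j^{-3}$ to the $i$-th entry $g_i$ of this list if it was chosen from $A_j$. Then $\sum_ih_i\leq\sum_{j\geq1}j^{-2}$ and $\Xi(g_i)=O(h_i^\infty)$. By \eqref{conv}, the products $w_l\cdots w_1$ converge. Hence $w_l\to e$, a contradiction.

2) Given $p$, choose $q$ and $W$ as in Lemma \ref{local}. For large $n$, all factors and all partial products lie in $W$ by 1). By Lemma \ref{local}.1), the product $w$ satisfies $|w|_p\leq\sum|g|_q$, where $g$ runs through its factors. This sum is at most $2C\sum_{j\geq n}2^{-\alpha j}$.

3) The limit exists by \eqref{conv} with $h_j:=j^{-2}$, after omitting finitely many factors. The second assertion follows from 1), because the closed identity neighbourhoods form a base.

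For the last statement, we first show that $A_j$ tends to $e$. Otherwise, there are $W$, $X_i\in K$ and $0\leq t_i\leq2^{-i}$ with $\exp(t_iX_i)\notin W$. This contradicts \eqref{conv} for $\mathsf{E}=\exp$, $x_i:=t_iX_i$ and $h_i:=i^{-2}$. Lemma \ref{expansion} with $r=0$ now gives $A_j=O(2^{-j})$.
\end{proof}

\section{Almost Multiplicative Maps}\label{secalm}
A \emph{dyadic interval of level $j$} is an interval $I=[k2^{-j},(k+1)2^{-j}]\subseteq[0,1]$ with $k\in\NN$. Its left half is denoted by $I'$, and its right half by $I''$.

\subsection{Dyadic Intervals}
\begin{proposition}\label{dyadic}
Let $\alpha>0$ and $1<\theta\leq\infty$. For each dyadic interval $I$, let $\ma_I\in G$ be given, such that
\[
 \ma_I=O(|I|^\alpha)\qquad\text{and}\qquad r_I:=\ma_I^{-1}\ma_{I''}\ma_{I'}=O(|I|^\theta).
\]
If $\theta<\infty$, assume in addition that all H\"older continuous curves are integrable. Then there is a continuous $\mu\colon[0,1]\to G$ with $\mu(0)=e$ and
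\[
 \ma_I^{-1}\mu(t)\mu(s)^{-1}=O(|I|^\theta)\qquad\text{for dyadic intervals } I=[s,t].
\]
\end{proposition}
\begin{proof}
\emph{Step 1: Approximate values.} Define $c_I\in G$ recursively by
\[
 c_{[0,1]}:=e,\qquad c_{I'}:=c_I,\qquad c_{I''}:=\ma_{I'}c_I .
\]
Each $\xi\in\{0,1\}^\NN$ determines nested dyadic intervals $I_n(\xi)$ of level $n$, where the digit $0$ selects the left half. Apply Lemma \ref{products}.3) to $A_j:=\{e\}\cup\{\ma_I\mid |I|=2^{-j}\}$. It shows that the locally constant maps $\xi\mapsto c_{I_n(\xi)}$ converge uniformly. Their limit is continuous, so its image is compact. This image contains each $c_I$, as we see from the sequences $\xi$ that are eventually $0$. Therefore (R1) gives
\[
 \rho_I:=c_I^{-1}r_Ic_I=O(|I|^\theta).
\]
Fix $j_0$ such that $\rho_I\in\U$ for all $I$ of level at least $j_0$.

\emph{Step 2: The auxiliary curve.} Fix $1<\kappa<\theta$. We assign to each $I$ a compact interval $L_I$ of length $|I|^\kappa$, starting from $L_{[0,1]}:=[0,1]$. Given $L_I$, divide it from left to right into $L_{I'}$, $L_{I''}$ and a remaining interval. Let $J_I$ be the interior of the latter, so that $|J_I|=(1-2^{1-\kappa})|I|^\kappa$. The intervals $J_I$ are pairwise disjoint, and $J_H$ meets $L_I$ only if $H\subseteq I$.

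With $\sigma:=\theta/\kappa>1$, we have $\rho_I=O(|J_I|^\sigma)$. Apply Lemma \ref{glue} to the intervals $J_I$ with $I$ of level at least $j_0$. We obtain $\psi\colon[0,1]\to\mg$ such that, for these $I$,
\[
 \pint_{J_I}\psi=\rho_I\qquad\text{and}\qquad\psi(L_I)=O(|L_I|^{\sigma-1}).
\]
The curve $\psi$ is H\"older continuous, and smooth if $\theta=\infty$. So it is integrable in either case. The elements $Q_I:=\pint_{L_I}\psi$ satisfy
\[
 Q_I=\rho_IQ_{I''}Q_{I'}\qquad\text{and}\qquad Q_I=O(|L_I|^\sigma)=O(|I|^\theta).
\]
The estimate follows from Lemma \ref{expansion} with $r=0$, since $t\mapsto\pint_0^t\psi$ is uniformly continuous.

\emph{Step 3: The correction.} For $I$ of level at least $j_0$, set $m_I:=\ma_Ic_IQ_Ic_I^{-1}$. Then $\ma_I^{-1}m_I=O(|I|^\theta)$ by (R1), and
\[
 m_{I''}m_{I'}=\ma_{I''}\ma_{I'}c_I\,Q_{I''}Q_{I'}c_I^{-1}=\ma_Ic_I\,\rho_IQ_{I''}Q_{I'}c_I^{-1}=m_I .
\]
Hence there is a map $\mu$ on the dyadic rationals in $[0,1]$ with $\mu(0)=e$ and $\mu(t)\mu(s)^{-1}=m_I$ for all $I=[s,t]$ of level at least $j_0$.

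It remains to extend $\mu$ continuously. For $t\in[0,1]$, let $t_n:=2^{-n}\lfloor2^nt\rfloor$. For $n\geq j_0$, the element $\mu(t_{n+1})\mu(t_n)^{-1}$ equals $e$ or some $m_I$ of level $n+1$, and $m_I=O(|I|^{\min(\alpha,1)})$. By Lemma \ref{products}.3), the limit $\mu(t):=\lim_n\mu(t_n)$ exists, and $\mu(t)\mu(t_n)^{-1}\to e$ uniformly in $t$. If $0\leq t-s\leq2^{-n}$, then $\mu(t_n)\mu(s_n)^{-1}$ equals $e$ or some $m_I$ of level $n$. Thus $\mu(t)\mu(s)^{-1}\to e$ as $t-s\to0$.
\end{proof}

\subsection{Arbitrary Intervals}
Let $1<\theta<\infty$. A family $(\ma_{s,t})_{0\leq s\leq t\leq1}$ in $G$ is \emph{almost multiplicative of order $\theta$} if, for some $\alpha>0$,
\[
 \ma_{s,t}=O((t-s)^\alpha)\qquad\text{and}\qquad\ma_{s,t}^{-1}\,\ma_{u,t}\,\ma_{s,u}=O((t-s)^\theta)\quad\text{for } s\leq u\leq t.
\]
Only small intervals matter here. When we define $\ma_{s,t}$ by a formula that involves the chart, we set $\ma_{s,t}:=e$ wherever the formula is undefined.

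\begin{lemma}\label{allint}
Let $\ma$ be almost multiplicative of order $\theta$, and $\mu\colon[0,1]\to G$ continuous. If
\begin{equation}\label{sewn}
 \ma_{s,t}^{-1}\,\mu(t)\mu(s)^{-1}=O((t-s)^\theta)
\end{equation}
holds for the dyadic intervals $[s,t]$, then it holds for all $0\leq s\leq t\leq1$.
\end{lemma}
\begin{proof}
The elements $\mb_{s,t}:=\mu(t)^{-1}\ma_{s,t}\mu(s)$ tend to $e$ as $t-s\to0$. The left side of \eqref{sewn} equals $\mu(s)\mb_{s,t}^{-1}\mu(s)^{-1}$, so \eqref{sewn} is equivalent to $\mb_{s,t}=O((t-s)^\theta)$. For $s\leq u\leq t$, define $\epsilon,\epsilon'$ by
\begin{equation}\label{eps}
 \mb_{s,t}=\mb_{u,t}\,\mb_{s,u}\,\epsilon_{s,u,t}=\epsilon'_{s,u,t}\,\mb_{u,t}\,\mb_{s,u}.
\end{equation}
Then $\epsilon_{s,u,t}=\mu(s)^{-1}(\ma_{u,t}\ma_{s,u})^{-1}\ma_{s,t}\mu(s)$ and $\epsilon'_{s,u,t}=\mb_{s,t}\epsilon_{s,u,t}\mb_{s,t}^{-1}$ are $O((t-s)^\theta)$ by (R1). Let $A_j$ consist of $e$, the $\mb_{s,t}$ with $[s,t]$ dyadic of level $j$, and all $\epsilon_{s,u,t},\epsilon'_{s,u,t}$ with $t-s\leq2^{1-j}$. Then $A_j=O(2^{-\theta j})$.

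Given $s<t$, choose $n$ with $2^{-n}\leq t-s<2^{1-n}$, and a multiple $u\in[s,t]$ of $2^{-n}$. Set
\[
 s_{n-1}:=t_{n-1}:=u,\qquad s_j:=2^{-j}\lceil2^js\rceil,\qquad t_j:=2^{-j}\lfloor2^jt\rfloor\qquad(j\geq n).
\]
Each of $[s_j,s_{j-1}]$ and $[t_{j-1},t_j]$ is a point or a dyadic interval of level $j$. Moreover, $s_{j-1}-s$ and $t-t_{j-1}$ are less than $2^{1-j}$. Apply \eqref{eps} successively to the triples $(t_{j-1},t_j,t)$ and $(s,s_j,s_{j-1})$ for $j=n,\dots,N$. This yields
\[
 \mb_{u,t}=\mb_{t_N,t}\cdot w_N\qquad\text{and}\qquad\mb_{s,u}=w'_N\cdot\mb_{s,s_N},
\]
where $w_N,w_N'$ are products with two factors from each of $A_n,\dots,A_N$. As $N\to\infty$, we have $w_N\to\mb_{u,t}$ and $w'_N\to\mb_{s,u}$. These limits lie in $\U$ if $t-s$ is small, so they are $O(2^{-\theta n})$ by Lemma \ref{products}.2). One more application of \eqref{eps} proves the claim.
\end{proof}

\section{Semiregularity and Weak Regularity}\label{secmain}

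\subsection{Asymptotic Summation}
The series $\sum_kS_k(\chi)$ need not converge. The next result provides an asymptotic sum that is the same for all orders and all seminorms.

\begin{proposition}\label{borel}
Let $K\subseteq\mg$ be bounded, and let a step function $\chi_I\colon I\to K$ be given for each dyadic interval $I$. Then there are $z_I\in\mg$ with
\[
 z_I-T_r(\chi_I)=O(|I|^r)\qquad\text{for each } r\geq1 .
\]
\end{proposition}
\begin{proof}
For $m\geq1$, Lagrange interpolation provides real numbers $c^m_0,\dots,c^m_m$ with
\begin{equation}\label{lagr}
 \textstyle\sum_{i=0}^mc_i^m\,P(i/m)=P'(0)\qquad\text{for all polynomials $P$ of degree at most $m$.}
\end{equation}
Let $M_m:=\sum_i|c^m_i|$. The choice $P(t)=t$ shows $M_m\geq1$. For $j\geq M_1$, let $m(j)$ be the largest $m$ with
\begin{equation}\label{mj}
 m\cdot(M_m)^m\leq j .
\end{equation}
Then $m(j)\leq j$ and $m(j)\to\infty$. In the following, $I$ has level $j$, and we abbreviate $h:=2^{-j}$ and $m:=m(j)$.

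For $1\leq k\leq m$, $X=(X_1,\dots,X_k)\in K^k$, and $t=(t_1,\dots,t_k)\in[0,h]^k$, set
\[
 w(t,X):=\exp(t_1X_1)\cdots\exp(t_kX_k).
\]
By Lemma \ref{products}, each $W$ contains all these elements once $j$ is large. For large $j$, we can thus define
\begin{align*}
 \Delta_k(X)&:=\sum_{i_1,\dots,i_k=0}^mc^m_{i_1}\cdots c^m_{i_k}\;\Xi\Big(w\big((\tfrac{i_1h}{m},\dots,\tfrac{i_kh}{m}),X\big)\Big),\\
 z_I&:=\sum_{k=1}^mh^{-k}\int_{\Sigma_k(I)}\Delta_k(\chi_I(s_1),\dots,\chi_I(s_k))\,\dd s .
\end{align*}
The integrands take finitely many values, so $z_I\in\mg$. For the finitely many remaining $I$, let $z_I:=0$.

Now fix $p$ and $r$, and take $q$ and $W$ from Lemma \ref{expansion}. Let $j$ be so large that $m\geq r$ and all $w(t,X)$ lie in $W$. The element $w(t,X)$ is the product integral of the step function $\chi_{t,X}$ on $[0,k]$ with consecutive values $t_kX_k,\dots,t_1X_1$ on the unit intervals. Its partial product integrals are again of the form $w(t',X)$, so they lie in $W$. With $C:=(\sup_Kq)^{r+1}$, Lemma \ref{expansion} gives
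\begin{equation}\label{word}
 p\big(\Xi(w(t,X))-T_r(\chi_{t,X})\big)\leq C\,(jh)^{r+1}.
\end{equation}
The point is that $C$ does not depend on $k$. By the definition of $T_r$,
\[
 T_r(\chi_{t,X})=\sum_{1\leq n_1+\dots+n_k\leq r}\frac{t_1^{n_1}\cdots t_k^{n_k}}{n_1!\cdots n_k!}\;D_{n_1+\dots+n_k}(e;\underbrace{X_1,\dots,X_1}_{n_1},\dots,\underbrace{X_k,\dots,X_k}_{n_k}).
\]
All exponents are at most $m$. By \eqref{lagr}, the weighted sum that defines $\Delta_k$ therefore sends the monomial $t_1\cdots t_k$ to $h^k$, and every other monomial occurring here to $0$. The monomial $t_1\cdots t_k$ occurs only if $k\leq r$. Hence \eqref{word} implies
\begin{align*}
 p\big(\Delta_k(X)-h^kD_k(e;X)\big)&\leq (M_m)^m\,C\,(jh)^{r+1}\qquad\text{for } k\leq r,\\
 p\big(\Delta_k(X)\big)&\leq (M_m)^m\,C\,(jh)^{r+1}\qquad\text{for } r<k\leq m .
\end{align*}
The volume of $\Sigma_k(I)$ is at most $h^k$. Using \eqref{mj}, we conclude that
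\[
 p(z_I-T_r(\chi_I))\leq m\,(M_m)^m\,C\,(jh)^{r+1}\leq C\,j^{r+2}2^{-j}\cdot h^r .
\]
Since $j^{r+2}2^{-j}$ is bounded, the claim follows.
\end{proof}

\subsection{H\"older Continuous Curves}
\begin{proposition}\label{hoelder}
Each H\"older continuous curve $\phi\colon[0,1]\to\mg$ is integrable.
\end{proposition}
\begin{proof}
Let $\phi$ be $\beta$-H\"older, and let $K$ be its image. The step functions
\[
 \phi_j\colon[0,1]\to K,\qquad t\mapsto\phi\big(2^{-j^2}\lfloor2^{j^2}t\rfloor\big)
\]
satisfy $\sup_tp(\phi_{j+1}(t)-\phi_j(t))\leq C_p\,2^{-\beta j^2}$. For $I$ of level $j$ and each fixed $r$, multilinearity and Lemma B thus give
\begin{equation}\label{refine}
 T_r(\phi_{j+1}|_I)-T_r(\phi_j|_I)=O(|I|^\infty).
\end{equation}
Choose $z_I$ as in Proposition \ref{borel} for $\chi_I:=\phi_j|_I$. For $I=[s,t]$, the case $r=2$ and \eqref{Sk} show
\begin{equation}\label{zI}
 \textstyle z_I=\int_I\phi_j(u)\,\dd u+O(|I|^2)=|I|\,\phi(s)+O(|I|^{1+\beta}).
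\end{equation}
For each $r\geq1$, we obtain from (R3), Lemma \ref{chen}, and \eqref{refine}, in this order, that
\begin{align*}
 z_{I''}*z_{I'}&=T_r(\phi_{j+1}|_{I''})*T_r(\phi_{j+1}|_{I'})+O(|I|^r)\\
 &=T_r(\phi_{j+1}|_I)+O(|I|^r)\\
 &=z_I+O(|I|^r).
\end{align*}
By (R2), the elements $\ma_I:=\Xi^{-1}(z_I)$ satisfy the hypotheses of Proposition \ref{dyadic} with $\alpha=1$ and $\theta=\infty$. Let $\mu$ be the resulting continuous curve. By (R2) and \eqref{zI},
\begin{equation}\label{euler}
 \Xi(\mu(t)\mu(s)^{-1})=(t-s)\,\phi(s)+O((t-s)^{1+\beta})
\end{equation}
holds for dyadic intervals $[s,t]$. Next, put $\ma_{s,t}:=\Xi^{-1}((t-s)\phi(s))$. Lemma \ref{local}.4) gives
\[
 \Xi(\ma_{u,t}\ma_{s,u})-\Xi(\ma_{s,t})=(t-u)(\phi(u)-\phi(s))+O((t-s)^2)=O((t-s)^{1+\beta}),
\]
so this family is almost multiplicative of order $1+\beta$. By Lemma \ref{allint} and (R2), the estimate \eqref{euler} holds for all $s\leq t$. Corollary \ref{Cone} now shows that $\mu$ is of class $C^1$ with $\Der(\mu)=\phi$.
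\end{proof}

\subsection{Continuous Curves}
Proposition \ref{hoelder} verifies the additional assumption in Proposition \ref{dyadic}. This has the following two consequences.

\begin{corollary}\label{sewing}
If $\ma$ is almost multiplicative of order $\theta>1$, then exactly one map $\mu\colon[0,1]\to G$ with $\mu(0)=e$ satisfies \eqref{sewn} for all $s\leq t$.
\end{corollary}
\begin{proof}
Existence follows from Propositions \ref{dyadic} and \ref{hoelder}, and Lemma \ref{allint}. Two solutions $\mu,\tilde\mu$ are continuous by \eqref{sewn}. For $\nu:=\tilde\mu^{-1}\mu$, rule (R1) gives
\[
 \nu(t)\nu(s)^{-1}=\tilde\mu(s)^{-1}\big(\tilde\mu(t)\tilde\mu(s)^{-1}\big)^{-1}\big(\mu(t)\mu(s)^{-1}\big)\,\tilde\mu(s)=O((t-s)^\theta).
\]
Thus $\Der(\nu)=0$ by Corollary \ref{Cone}, and $\nu=e$.
\end{proof}

The second consequence is an analogue of Young's integral \cite{YO}. It concerns the relation
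\begin{equation}\label{young}
 \Xi(\mu(t)\mu(s)^{-1})=X(t)-X(s)+O((t-s)^{2\alpha})
\end{equation}
between maps $X\colon[0,1]\to\mg$ with $X(0)=0$, and $\mu\colon[0,1]\to G$ with $\mu(0)=e$.

\begin{corollary}\label{coryoung}
Let $\frac12<\alpha\leq1$.
\begin{enumerate}
\item For each $\alpha$-H\"older $X$, there is exactly one $\mu$ with \eqref{young}.
\item If $\mg$ is Mackey complete, then for each $\mu$ with $\mu(t)\mu(s)^{-1}=O((t-s)^\alpha)$, there is exactly one $X$ with \eqref{young}.
\end{enumerate}
\end{corollary}
\begin{proof}
1) By Lemma \ref{local}.4) and (R2), the family $\Xi^{-1}(X(t)-X(s))$ is almost multiplicative of order $2\alpha>1$. For this family, \eqref{sewn} is equivalent to \eqref{young}. Apply Corollary \ref{sewing}.

2) The additive Lie group $(\mg,+)$, with chart $\id_\mg$, is $C^\infty$-semiregular by Mackey completeness. By Lemma \ref{local}.4), the family $\Xi(\mu(t)\mu(s)^{-1})$ is almost multiplicative of order $2\alpha$ in that group. Apply Corollary \ref{sewing} to $(\mg,+)$.
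\end{proof}

The case $\alpha=1$ completes the proofs of the first two theorems.

\begin{proof}[Proof of Theorem \ref{thmI}]
H\"older continuous curves are integrable by Proposition \ref{hoelder}. They include the $C^k$-curves for all $k\neq0$. Let $\phi\in C^0([0,1],\mg)$ have a primitive $X$, with $X(0)=0$. Then $X$ is Lipschitz, and Corollary \ref{coryoung}.1) provides $\mu$ with \eqref{young} for $\alpha=1$. By uniform continuity of $\phi$, we have $(t-s)^{-1}(X(t)-X(s))-\phi(s)\to0$ as $t-s\to0$. Corollary \ref{Cone} gives $\Der(\mu)=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}]
By Proposition A, the space $\mg$ is Mackey complete.

1) One implication is contained in Theorem \ref{thmI}. For the other, let $\phi=\Der(\mu)$ with $\mu\in C^1([0,1],G)$ and $\mu(0)=e$. By Corollary \ref{Cone}, the expression \eqref{diffq} tends to $0$, and in particular $\mu(t)\mu(s)^{-1}=O(t-s)$. Corollary \ref{coryoung}.2) provides $X\colon[0,1]\to\mg$ with \eqref{young} for $\alpha=1$. Then $(t-s)^{-1}(X(t)-X(s))-\phi(s)\to0$, so $X$ is a primitive of $\phi$.

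2) Combine Theorem \ref{thmI} with Proposition A.

3) By 1), the group $G$ is $C^0$-semiregular if and only if $\mg$ is integral complete. In that case, it is weakly $C^0$-regular by Proposition A. Conversely, weak $C^0$-regularity includes $C^0$-semiregularity.
\end{proof}

\section{A Semiregular Lie Group that is not Weakly Regular}\label{secex}
This section contains the proof of Theorem \ref{thmIII}. The group will be a complete locally convex space $F$ under addition. Its manifold structure comes from a nonlinear chart that maps $F$ onto a dense hyperplane $E\subseteq F$.

\subsection{The Chart}
Let $\omega:=\RR^\NN$ carry the product topology. Choose an injection $\mathsf{n}\colon\bigsqcup_{k\geq1}\QQ^k\to\NN$ with $\mathsf{n}(r)\geq k$ for $r\in\QQ^k$. For such $r=(r_0,\dots,r_{k-1})$, let $H_{\mathsf{n}(r)}\colon\omega\to\RR$ be a smooth function of $y_0,\dots,y_{k-1}$ with
\[
 H_{\mathsf{n}(r)}(y)=1\quad\text{if }\ \max_{i<k}|y_i-r_i|\leq\tfrac1k,\qquad\quad H_{\mathsf{n}(r)}(y)=0\quad\text{if }\ \max_{i<k}|y_i-r_i|\geq\tfrac2k .
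\]
Let $H_n:=0$ for all other $n$, and set
\[
 H:=(H_n)_{n\in\NN}\colon\omega\to\omega\qquad\text{and}\qquad\Theta:=\id_\omega+H .
\]
Since $H_n$ depends only on $y_0,\dots,y_{n-1}$, the equation $\Theta(y)=x$ can be solved recursively, and $y_n$ is a smooth function of $x_0,\dots,x_n$. So $\Theta$ is a diffeomorphism of $\omega$. Its inverse $\Psi$ satisfies $\Psi=\id_\omega-H\circ\Psi$.

For each $z\in\omega$, choose $r^k\in\QQ^k$ with $\max_{i<k}|z_i-r^k_i|<1/k$, and let $N_z:=\{\mathsf{n}(r^k)\mid k\geq1\}$. This infinite set has two properties:
\begin{itemize}
\item[(H1)] For each $n\in N_z$, we have $H_n=1$ near $z$.
\item[(H2)] Each $y\neq z$ has a neighbourhood on which all but finitely many $H_n$ with $n\in N_z$ vanish.
\end{itemize}
For (H2), choose $i$ and $\varepsilon>0$ with $|y_i-z_i|>\varepsilon$. Then $H_{\mathsf{n}(r^k)}$ vanishes on $\{y'\mid|y'_i-z_i|>\varepsilon\}$ whenever $k>\max(i,3/\varepsilon)$.

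To each subset $A\subseteq\omega$, we attach the linear subspace
\[
 \Lambda(A):=\{x\in\omega\mid x|_{N_z}\text{ has finite support for each } z\in\omega\setminus A\}.
\]
It increases with $A$, and $\Lambda(\emptyset)$ contains all finitely supported sequences. By (H1) and (H2),
\begin{equation}\label{HA}
 H(y)\in\Lambda(A)\qquad\Longleftrightarrow\qquad y\in A .
\end{equation}

\begin{lemma}\label{zorn}
There are a linear subspace $F\subseteq\omega$ and a linear subspace $E\subseteq F$ of codimension one with
\[
 F=\Lambda(F),\qquad\Lambda(\emptyset)\subseteq E,\qquad\Theta(F)=E .
\]
\end{lemma}
\begin{proof}
Consider the pairs $(A,\ell)$ where $A\subseteq\Lambda(A)$, and $\ell\colon\Lambda(A)\to\RR$ is a nonzero linear map that vanishes on $\Lambda(\emptyset)\cup\Theta(A)$. This makes sense, as $\Theta(A)\subseteq\Lambda(A)$ by \eqref{HA}.

Such pairs exist. Indeed, $y:=\Psi(0)$ satisfies $y=-H(y)\in\Lambda(\{y\})\setminus\Lambda(\emptyset)$ and $\Theta(y)=0$, so we can take $A=\{y\}$. Order the pairs by inclusion and extension. A chain $(A_i,\ell_i)$ has an upper bound: take $A:=\bigcup_iA_i$, and extend the functional linearly from $\bigcup_i\Lambda(A_i)$ to $\Lambda(A)$. By Zorn's lemma, there is a maximal pair $(F,\ell)$. Set $E:=\ker\ell$.

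Suppose that $y\in\Lambda(F)\setminus F$. By \eqref{HA}, we have $\Theta(y)=y+H(y)\in\Lambda(F\cup\{y\})\setminus\Lambda(F)$. So $\ell$ extends to $\Lambda(F\cup\{y\})$ with $\ell(\Theta(y))=0$, which contradicts maximality. Hence $F=\Lambda(F)$.

We have $\Theta(F)\subseteq E$ by definition. Conversely, let $x\in E$ and $y:=\Psi(x)$. Then $y=x-H(y)\in\Lambda(F\cup\{y\})$, and each linear extension of $\ell$ to this space vanishes at $\Theta(y)=x$. Maximality forces $y\in F$.
\end{proof}

\subsection{The Lie Group}
Let $\RR^{(N_z)}$ denote the locally convex direct sum, which is complete. We give $F$ the topology induced by the linear injection
\[
 F\to\omega\times\prod_{z\in\omega\setminus F}\RR^{(N_z)},\qquad x\mapsto\big(x,(x|_{N_z})_z\big).
\]
Since $F=\Lambda(F)$, the image consists of all $(x,(u_z)_z)$ with $u_z=x|_{N_z}$ for each $z$. It is closed, so $F$ is complete, and a map into $F$ is smooth if all its components are. We give $E$ the subspace topology. A smooth map into $F$ is then smooth into $E$ if its values and all its iterated directional derivatives lie in $E$.

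\begin{lemma}\label{Hsmooth}
Let $Y$ be a locally convex space, and $u\colon Y\to\omega$ smooth with $u(Y)\subseteq F$. Then $H\circ u\colon Y\to F$ is smooth, and its derivatives of order at least one have values in $\Lambda(\emptyset)$.
\end{lemma}
\begin{proof}
The values lie in $F$ by \eqref{HA}. If $z\notin F$, then $u$ omits the value $z$. By (H2), the component of $H\circ u$ in $\RR^{(N_z)}$ locally involves only finitely many coordinates, so it is smooth. This proves the first claim. Now let $z\in\omega$ and $x\in Y$ be arbitrary. By (H1) or (H2), all but finitely many of the functions $H_n\circ u$ with $n\in N_z$ are constant near $x$. As derivatives are computed coordinatewise, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIII}]
By Lemma \ref{Hsmooth}, the maps $\Theta\colon F\to F$ and $\Psi=\id-H\circ\Psi\colon E\to F$ are smooth.

\emph{The group.} Let $G$ be the manifold $E$, with the group structure transported from $(F,+)$ by the bijection $\Theta\colon F\to E$. Its identity is $e=\Theta(0)$. Multiplication and inversion are given by
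\begin{align*}
 \Theta(\Psi(x)+\Psi(x'))&=x+x'-H(\Psi(x))-H(\Psi(x'))+H(\Psi(x)+\Psi(x')),\\
 \Theta(-\Psi(x))&=-x+H(\Psi(x))+H(-\Psi(x)).
\end{align*}
These maps take values in $\Theta(F)=E$. By Lemma \ref{Hsmooth}, they are smooth into $F$, and their derivatives lie in $E+\Lambda(\emptyset)=E$. Hence $G$ is an abelian Lie group with $\mg=E$.

\emph{Semiregularity.} Let $\phi\in C^0([0,1],E)$. The curve $\psi:=\dd_e\Psi\circ\phi$ is continuous in $F$, and $\psi-\phi$ has values in $\Lambda(\emptyset)$. Since $F$ is complete,
\[
 \textstyle\mu(t):=\Theta\big(\int_0^t\psi(s)\,\dd s\big)\in E
\]
defines a $C^1$-curve in $F$. Its derivative $\dot\mu(t)$ lies in $\psi(t)+\Lambda(\emptyset)\subseteq E$. Thus $\mu\in C^1([0,1],G)$, with $\mu(0)=e$ and
\[
 \textstyle\Der(\mu)(t)=\frac{\dd}{\dd u}\big|_{u=t}\,\Theta\big(\int_t^u\psi(s)\,\dd s\big)=\dd_0\Theta(\psi(t))=\phi(t).
\]
So $G$ is $C^0$-semiregular, and $\evol_0(\phi)=\Theta\big(\int_0^1\dd_e\Psi(\phi(s))\,\dd s\big)$ depends continuously on $\phi$.

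\emph{Failure of Mackey completeness.} Pick $v\in F\setminus E$, as well as smooth functions $\varrho_n\colon\RR\to\RR$ with integral $1$ and support in $(2^{-n-1},2^{-n})$. Set $\gamma(t):=(v_n\varrho_n(t))_{n\in\NN}$. For $z\notin F$, only finitely many $v_n$ with $n\in N_z$ are nonzero, so $\gamma$ is smooth in $F$. Each $\gamma^{(k)}(t)$ has at most one nonzero coordinate, and thus lies in $\Lambda(\emptyset)\subseteq E$. Hence $\gamma$ is a smooth curve in $E$ with $\int_0^1\gamma(t)\,\dd t=v\notin E$. It has no primitive in $E$, so $\mg=E$ is neither Mackey complete nor integral complete. By Proposition A, the group $G$ is not weakly $C^k$-regular for any $k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CHEN} K.-T.~Chen: Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula. \emph{Ann.\ of Math.} 65 (1957), 163--178.
\bibitem{FPM} D.~Feyel, A.~de La Pradelle, G.~Mokobodzki: A non-commutative sewing lemma. \emph{Electron.\ Commun.\ Probab.} 13 (2008). arXiv:0706.0202.
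\bibitem{FL} M.~Fliess: Fonctionnelles causales non lin\'eaires et ind\'etermin\'ees non commutatives. \emph{Bull.\ Soc.\ Math.\ France} 109 (1981), 3--40.
\bibitem{HG} H.~Gl\"ockner: Infinite-dimensional Lie groups without completeness restrictions. \emph{Banach Center Publ.} 55 (2002), 43--59.
\bibitem{HGGG} H.~Gl\"ockner: Regularity properties of infinite-dimensional Lie groups, and semiregularity. arXiv:1208.0715.
\bibitem{GUB} M.~Gubinelli: Controlling rough paths. \emph{J.\ Funct.\ Anal.} 216 (2004), 86--140.
\bibitem{HS} Z.~Han, F.~Saluta: Completeness of the model space does not force regularity for infinite-dimensional Lie groups. arXiv:2607.28557.
\bibitem{RGM} M.~Hanusch: Regularity of Lie groups. arXiv:1711.03508.
\bibitem{AEH} M.~Hanusch: The regularity problem for Lie groups with asymptotic estimate Lie algebras. arXiv:1804.10956.
\bibitem{MDM} M.~Hanusch: Differentiability of the evolution map and Mackey continuity. arXiv:1812.08777.
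\bibitem{LAX} M.~Hanusch: The Lax equation and weak regularity of asymptotic estimate Lie groups. arXiv:2006.04145.
\bibitem{COS} A.~Kriegl, P.~W.~Michor: \emph{The Convenient Setting of Global Analysis.} Amer.\ Math.\ Soc., 1997.
\bibitem{LY} T.~J.~Lyons: Differential equations driven by rough signals. \emph{Rev.\ Mat.\ Iberoamericana} 14 (1998), 215--310.
\bibitem{MIL} J.~Milnor: Remarks on infinite-dimensional Lie groups. In: \emph{Relativity, Groups and Topology II (Les Houches, 1983)}, North-Holland, 1984, 1007--1057.
\bibitem{YO} L.~C.~Young: An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.
\end{thebibliography}

\end{document}
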